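\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\code}{code}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{Joint limits and the entropy cost of second-quantized Koopman approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The second quantization scheme of Giannakis et al.\ approximates the Koopman evolution of an ergodic flow by a rotation on $d$-dimensional tori, read out by polynomials of degree $m$. It is known to converge in an iterated limit of four parameters. For positive-definite kernels, we show that the limit can be taken jointly, with no relation between $m$ and the other parameters. For kernels such as the Gaussian we bound the error by a multiple of $m^{-1/2}+\delta$, where $\delta$ is the one-particle error, and neither term can be improved. We then determine the cost of the scheme when its generator and kernel are chosen optimally. The least degree that allows accurate prediction up to time $T$ in dimension $d$ grows like $e^{hT/d}$, where $h$ is the Kolmogorov--Sinai entropy. The exponent is exact for every ergodic flow and over the whole range $T/d\to\infty$. In particular, tori of any fixed dimension suffice. With a fixed kernel and a fixed degree, dimension $O(T)$ suffices, and this order is necessary when $h>0$.
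\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Koopman operators of a measure-preserving flow form a unitary group, and this is the starting point of many proposals for simulating classical dynamics by quantum systems. For mixing flows the generator of the group has continuous spectrum, so it must be regularized before it can be diagonalized \cite{DGS,VG1,VG2}. Regularization usually destroys the Leibniz rule. Giannakis, Latifi Jebelli, Montgomery, Pfeffer, Schumacher, and Slawinska \cite{SQ} restore it by lifting the regularized dynamics to a weighted Fock space, where it becomes a rotation on tori. Their prediction is a quotient of two polynomials of degree $m$ in $2d+1$ approximate Koopman eigenfunctions.

The main approximation theorem of \cite{SQ} states that this prediction converges in $L^2$ for continuous observables. One first lets $d\to\infty$, then sends two smoothing parameters $\tau$ and $\sigma$ to zero in turn, and finally lets $m\to\infty$. The theorem gives no rate. Moreover, the aim of the method is to compensate for a small number of eigenfunctions by a large degree, and a limit in which $d\to\infty$ comes first cannot show whether this is possible.

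\subsection{Our contributions}

We remove the ordering of the limits and find the rate at which degree can be exchanged for dimension.
\begin{itemize}
\item For positive-definite kernels, the scheme converges in a joint limit, in every $L^p$ with $p<\infty$ and locally uniformly in time (Theorem~\ref{thm:joint}). The degree may grow arbitrarily fast or slowly, and one may take $\sigma=\tau$.
\item Under a doubling condition on the kernel, the error for Lipschitz observables is $O(m^{-1/2}+\delta)$, where $\delta$ measures the error of the one-particle evolution (Theorem~\ref{thm:rate}). No regularity of the invariant measure is needed. We also obtain convergence for discontinuous observables.
\item The least degree needed to predict up to time $T$ in dimension $d$ satisfies
\[
\log m\sim hT/d,
\]
as $T/d\to\infty$ and then the tolerance tends to zero (Theorem~\ref{thm:entropy}). This is our main result. The lower bound holds for every choice of generator and kernel, and the upper bound is a construction.
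\item For a prescribed positive-definite kernel, there are regularized generators for which $d=O(T)$ and $m=O(1)$ suffice (Theorem~\ref{thm:linear}).
\end{itemize}

\subsection{Plan of the paper}

Section~\ref{sec:prelims} fixes the setting, and Section~\ref{sec:background} recalls the scheme and related work. The results are stated in Section~\ref{sec:results}. Section~\ref{sec:convergence} proves the convergence theorems, Section~\ref{sec:lower} the entropy lower bound, and Section~\ref{sec:upper} the upper bounds. Section~\ref{sec:discussion} discusses the scope of the results.

\section{Preliminaries and notation}
\label{sec:prelims}

\subsection{Dynamical system}

Let $\Phi^t$ be a continuous flow on a compact metric space $(X,\dist)$ with more than one point and diameter at most $1$. Let $\mu$ be an ergodic invariant Borel probability measure with full support. Then $\mu$ has no atoms, and $\inf_x\mu(B(x,r))>0$ for every $r>0$. The setting of \cite{SQ} reduces to this one on restriction to the support of the measure, which does not affect $L^p(\mu)$ norms. We write $H=L^2(\mu)$, $U^tf=f\circ\Phi^t$, and $U^t=e^{tV}$.

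Let $h\in[0,\infty]$ be the entropy of $\Phi^1$ with respect to $\mu$. We use the following standard facts \cite{CFS,PS,Walters}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $h$ is the supremum of $h_\mu(\Phi^1,\mathcal P)$ over finite partitions $\mathcal P$ with null boundaries.
\item\label{E2} The map $\Phi^\Delta$ has entropy $\Delta h$, and it is ergodic for all but countably many $\Delta>0$.
\item\label{E3} (Shannon--McMillan.) If $\Phi^\Delta$ is ergodic and $\gamma>0$, then for large $N$ a set of measure at least $1-\gamma$ is covered by at most $e^{N(h_\mu(\Phi^\Delta,\mathcal P)+\gamma)}$ cells of $\bigvee_{l<N}\Phi^{-l\Delta}\mathcal P$.
\end{enumerate}

\subsection{Notation}

Inner products are conjugate-linear in the first argument. An operator is \emph{real} if it commutes with complex conjugation. Balls $B(x,r)$ are closed, and logarithms are natural. For a partition $\mathcal P$, the cell containing $x$ is $\mathcal P(x)$.

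A \emph{kernel} is a continuous function $\kappa\colon X\times X\to\mathbb R_{>0}$ with $\kappa(x,y)<\kappa(x,x)$ for $y\ne x$. These are the hypotheses of \cite{SQ}. We put $\kappa_y=\kappa(\cdot,y)$. If $\kappa$ is symmetric and positive-definite, which we abbreviate to \emph{positive-definite}, then $\mathcal H_\kappa$ is its reproducing kernel Hilbert space (RKHS) and $\{e_i\}$ is a real orthonormal basis of $\mathcal H_\kappa$. Note that $\sum_i\|e_i\|_H^2=\int\kappa(x,x)\,d\mu<\infty$.

\section{Background and previous work}
\label{sec:background}

\subsection{Smoothing operators and regularized generators}

As in \cite{SQ}, we fix a strongly continuous semigroup $G_\tau$ of injective, self-adjoint Markov operators on $H$, with continuous integral kernels $k_\tau$ for $\tau>0$. Thus $G_\tau$ maps $H$ boundedly into $C(X)$ and does not increase the supremum norm. The map $T_\tau u=G_{\tau/2}u$ is unitary from $H$ onto the RKHS $\mathcal H_\tau$ of $k_\tau$.

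The regularized generators $V_\tau$ are real, skew-adjoint, and diagonalizable. They satisfy $V_\tau1=0$ and converge to $V$ in strong resolvent sense. By the Trotter--Kato theorem, $e^{tV_\tau}\to U^t$ strongly, uniformly for $t$ in bounded sets. Examples are $V_\tau=G_{\tau/2}VG_{\tau/2}$ \cite{DGS} and the resolvent-based constructions of \cite{VG1,VG2}. We let $\Pi_{\tau,d}$ be the orthogonal projection onto the span of $1$ and the first $d$ conjugate pairs of eigenfunctions, in some ordering, and put $\Pi_{\tau,\infty}=\Id$.

\subsection{The second quantization scheme}

In \cite[Sections~4.6 and~4.7]{SQ}, an observable $f$ is lifted to the symmetric tensor $\int(G_\tau\kappa_y)^{\vee m}f(y)\,d\mu(y)$ over $\mathcal H_\tau$. This tensor is evolved by the $m$-th tensor power of $T_\tau e^{tV_\tau}T_\tau^*$. It is then evaluated at the character of the Fock space given by the feature vector $k_\sigma(x,\cdot)$, projected onto the chosen eigenfunctions. The result is divided by the same quantity for $f=1$.

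Characters are multiplicative, so the Fock weights cancel. Using $k_\sigma(x,\cdot)=T_\tau k_{\sigma-\tau/2}(x,\cdot)$, the prediction becomes $\int v^mf\,d\mu/\int v^m\,d\mu$, with integration in $y$ and
\begin{equation}
\label{eq:v}
v(t,x,y)=(A^t\kappa_y)(x),\qquad A^t=G_{\sigma-\tau/2}\,\Pi_{\tau,d}\,e^{tV_\tau}G_{\tau/2}.
\end{equation}
(One formula in \cite{SQ} has the index $\sigma+\tau/2$ here. None of our theorems depends on that choice.) We allow $0<\tau\le\sigma$ and $m\ge2$, and define
\begin{equation}
\label{eq:pred}
f^{(t)}(x)=\int_Xf\,d\nu_{t,x},\qquad d\nu_{t,x}(y)=\frac{|v(t,x,y)|^m\,d\mu(y)}{\int_X|v(t,x,\cdot)|^m\,d\mu},
\end{equation}
with $\nu_{t,x}=\mu$ if the denominator vanishes. The absolute value changes nothing when $m$ is even, as in the experiments of \cite{SQ}, or when $v>0$.

Theorem~6 of \cite{SQ} states that, for continuous $f$ and $d=\infty$,
\begin{equation}
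\label{eq:source}
\lim_{m\to\infty}\lim_{\sigma\to0^+}\lim_{\tau\to0^+}\|f^{(t)}-U^tf\|_H=0.
\end{equation}
In that regime $v>0$ for small $\tau$. Finite $d$ is treated by a further, innermost limit $d\to\infty$.

\subsection{Related results}

The scheme is surveyed in \cite{GM1}. A related tensor network method is consistent in a suitable joint limit of its grading and regularization parameters \cite{TN}. Giannakis and Montgomery \cite{GM2} obtain uniform approximation for flows with joint analyticity properties by iterating a different dilation to a weighted Fock space.

The closest precedent for our lower bound is due to Hauser and H\"olz \cite{HH}, who study \emph{linear} predictors on a finite-dimensional space of observables. They show that the dimension must be exponential in entropy times horizon if the space is spanned by the cells of a partition. For general spaces they obtain a bound linear in the horizon, in terms of Voiculescu's approximation entropy. These results do not constrain the nonlinear readout \eqref{eq:pred}, for which we show that $d$ can stay bounded.

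Our proofs use several known devices. Lemma~\ref{lem:packing} combines the Chebyshev argument of Barvinok \cite{Barvinok} with the rank method for matrices close to the identity, as in Alon \cite{Alon}. The Hamming packing that follows it is in the style of Katok \cite{Katok}. The covering estimate \eqref{eq:cover} is of a kind used in kernel regression \cite{DW}. Theorem~\ref{thm:linear} uses the Weyl--von Neumann construction \cite[Chapter~X]{Kato}, and Section~\ref{sec:large} uses band-limited signalling \cite{Shannon}.

\section{Convergence and cost of the scheme}
\label{sec:results}

\subsection{Joint limit}

\begin{thm}
\label{thm:joint}
Let $f\in C(X)$, $T>0$, $1\le p<\infty$, and put $\mathrm{err}=\sup_{|t|\le T}\|f^{(t)}-U^tf\|_{L^p(\mu)}$.
\begin{enumerate}[(i)]
\item If $\kappa$ is positive-definite, then $\mathrm{err}\to0$ along every sequence of parameters for which $m\to\infty$, $\tau\le\sigma\to0$, and $\Pi_{\tau,d}\to\Id$ strongly.
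\item For every kernel $\kappa$, and $d=\infty$,
\[
\lim_{m_0\to\infty}\limsup_{\sigma\to0^+}\limsup_{\tau\to0^+}\sup_{m\ge m_0}\mathrm{err}=0.
\]
If $G_\sigma\to\Id$ strongly on $C(X)$, this also holds for $p=\infty$.
\end{enumerate}
\end{thm}

Part (ii) contains \eqref{eq:source}. Part (i) covers the choice $\sigma=\tau$, which is used in one of the experiments of \cite{SQ} but lies outside \eqref{eq:source}. Neither of the additional hypotheses in (i) can simply be dropped.

\begin{prop}
\label{prop:fail}
\begin{enumerate}[(i)]
\item For a circle rotation, there is a kernel, not positive-definite, for which the conclusion of Theorem~\ref{thm:joint}(i) fails.
\item If the flow is weak-mixing and $\kappa,m,\sigma$, and $d<\infty$ are fixed, then $f^{(t)}$ converges uniformly to a constant as $\tau\to0^+$. Hence the condition on $\Pi_{\tau,d}$ cannot be weakened to $d\to\infty$.
\end{enumerate}
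\end{prop}

\subsection{Error bound}

For positive-definite $\kappa$, define the \emph{one-particle error} $\delta(t)$ by
\[
\delta(t)^2=\sum_i\|(A^t-U^t)e_i\|_H^2.
\]
This is a Hilbert--Schmidt norm, and it does not depend on $m$. If $\kappa(x,x)=1$, then $\rho(x,y)=\sqrt{2-2\kappa(x,y)}$ is a metric compatible with the topology of $X$. We call $\kappa$ \emph{$D$-doubling}, where $D\ge2$, if in addition every $\rho$-ball is covered by $D$ $\rho$-balls of half its radius. Gaussian kernels on compact subsets of $\mathbb R^n$ are doubling, because $\rho$ is then bi-Lipschitz equivalent to the Euclidean metric.

\begin{thm}
\label{thm:rate}
Let $\kappa$ be $D$-doubling.
\begin{enumerate}[(i)]
\item For all values of the parameters, all $t$, and all $\rho$-Lipschitz $f$,
\[
\|f^{(t)}-U^tf\|_H\le\Lip_\rho(f)\left(19\sqrt{\frac{\log D}{m}}+7\,\delta(t)\right).
\]
\item If $m\to\infty$ while $m\,\delta(t)^2$ stays bounded, then $f^{(t)}\to U^tf$ in measure for every $f\in L^1(\mu)$. For $f\in L^\infty(\mu)$ the convergence holds in $L^p(\mu)$ for all $p<\infty$.
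\end{enumerate}
\end{thm}

Thus the one-particle error is not amplified by taking tensor powers. Remark~\ref{rk:sharp} shows that both terms in (i) have the right order, and Remark~\ref{rk:smooth} bounds $\delta(t)$ for the generators of \cite{DGS}.

\subsection{Dimension, degree, and entropy}

We now allow the generator and the kernel to be chosen as well.

\begin{defn}
A \emph{model of dimension $d$ and degree $m$} is the predictor \eqref{eq:v}--\eqref{eq:pred} with any kernel, any $0<\tau\le\sigma$, and the following replacements. The operator $V_\tau$ is replaced by any real skew-adjoint $V'$ with $V'1=0$. The operator $\Pi_{\tau,d}$ is replaced by any real orthogonal projection $\Pi$ of rank at most $2d+1$ that commutes with $V'$ and fixes $1$.

The model is \emph{$(\epsilon,T)$-accurate} if $\|f^{(t)}-U^tf\|_H\le\epsilon$ for all $t\in[0,T]$ and all $f$ that are $1$-Lipschitz for $\dist$. We let $m_*(d,T,\epsilon)$ be the least degree of an $(\epsilon,T)$-accurate model of dimension $d$.
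\end{defn}

\begin{thm}
\label{thm:entropy}
\begin{enumerate}[(i)]
\item For every $h'<h$ there are $\epsilon_0,c>0$ such that
\[
m_*(d,T,\epsilon)\ge c\,e^{h'T/d}\qquad\text{for all $d\ge1$, $T>0$, $\epsilon\le\epsilon_0$.}
\]
\item For every $h'>h$ and $\epsilon>0$ there is $C$ such that
\[
m_*(d,T,\epsilon)\le C\,e^{h'T/d}\qquad\text{for all $d\ge1$, $T>0$.}
\]
\end{enumerate}
Consequently,
\[
\lim_{\epsilon\to0^+}\liminf_{T/d\to\infty}\frac dT\log m_*(d,T,\epsilon)=\lim_{\epsilon\to0^+}\limsup_{T/d\to\infty}\frac dT\log m_*(d,T,\epsilon)=h.
\]
\end{thm}

In contrast to Proposition~\ref{prop:fail}(ii), the limit $d\to\infty$ is therefore unnecessary once the kernel may vary. This can be arranged while keeping spectral consistency.

\begin{cor}
\label{cor:fixed}
For every $d\ge1$ there is a sequence of models of dimension $d$, with finite-rank generators converging to $V$ in strong resolvent sense, such that $f^{(t)}\to U^tf$ in $H$ for all $f\in C(X)$ and $t\ge0$.
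\end{cor}

The last result keeps the kernel fixed and uses eigenfunctions with small Koopman residuals.

\begin{thm}
\label{thm:linear}
Let $\kappa$ be positive-definite and $\epsilon>0$. There are $C$ and $m_0$ such that for every $T\ge1$ there is a model with kernel $\kappa$ and dimension at most $CT$ that is $(\epsilon,T)$-accurate for every $m\ge m_0$. The range of its projection has an orthonormal basis of eigenfunctions, $V'\xi_j=i\omega_j\xi_j$, with $\|V\xi_j-i\omega_j\xi_j\|_H\le\epsilon/T$.
\end{thm}

If $h>0$ and $\epsilon$ is small, Theorem~\ref{thm:entropy}(i) gives $d\ge h'T/\log(m/c)$. Linear growth of $d$ is therefore optimal at fixed degree.

\section{Joint convergence and error bounds}
\label{sec:convergence}

We measure errors by
\[
\eta(t,x)=\sup_y|v(t,x,y)-\kappa(\Phi^tx,y)|,\qquad \mathcal E(t)^2=\iint\dist(y,\Phi^tx)^2\,d\nu_{t,x}(y)\,d\mu(x).
\]
By Jensen's inequality, $\|f^{(t)}-U^tf\|_H\le\Lip(f)\,\mathcal E(t)$.

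\subsection{Stability in the degree}

A large power of $v$ concentrates near the maximum of $v$, and the location of that maximum is stable under perturbation.

\begin{lem}
\label{lem:stable}
For every $\epsilon>0$ there are $\eta_0>0$ and $m_0$, depending only on $\epsilon,\kappa$, and $\mu$, such that $\int\dist(y,\Phi^tx)^2\,d\nu_{t,x}(y)\le\epsilon^2$ whenever $m\ge m_0$ and $\eta(t,x)\le\eta_0$. In particular, for $m\ge m_0$,
\begin{equation}
\label{eq:stable}
\mathcal E(t)^2\le\epsilon^2+\mu\{x:\eta(t,x)>\eta_0\}.
\end{equation}
\end{lem}

\begin{proof}
By compactness there is $a>0$ with $\kappa(x',y)\le\kappa(x',x')-a$ whenever $\dist(x',y)\ge\epsilon/2$. Choose $s>0$ with $\kappa(x',y)\ge\kappa(x',x')-a/4$ whenever $\dist(x',y)\le s$, and let $\eta_0=\min\{a/4,\min\kappa/2\}$.

Put $x'=\Phi^tx$ and $u=v(t,x,\cdot)$. Then $u>0$. Also $u\ge\kappa(x',x')-a/2$ on $B(x',s)$, while $u\le\kappa(x',x')-3a/4$ outside $B(x',\epsilon/2)$. Hence
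\[
\nu_{t,x}\bigl(X\setminus B(x',\epsilon/2)\bigr)\le\frac{(1-a/(4\|\kappa\|_\infty))^m}{\inf_z\mu(B(z,s))},
\]
which is at most $\epsilon^2/2$ for large $m$.
\end{proof}

\begin{lem}
\label{lem:hs}
If $\kappa$ is positive-definite, then $g_{t,x}:=v(t,x,\cdot)-\kappa(\Phi^tx,\cdot)$ lies in $\mathcal H_\kappa$, and
\[
\int\|g_{t,x}\|_{\mathcal H_\kappa}^2\,d\mu(x)=\delta(t)^2,\qquad\eta(t,x)\le\|\kappa\|_\infty^{1/2}\|g_{t,x}\|_{\mathcal H_\kappa}.
\]
\end{lem}

\begin{proof}
The map $u\mapsto(A^tu)(x)-u(\Phi^tx)$ is a bounded real functional on $\mathcal H_\kappa$. Evaluating it at $\kappa_y$ shows that its Riesz representative is $g_{t,x}$. Its squared norm is $\sum_i|(A^te_i-U^te_i)(x)|^2$, and integration gives the identity. The inequality follows from the reproducing property.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:joint}}

Lipschitz functions are dense in $C(X)$, and $f\mapsto f^{(t)}$ does not increase the supremum norm. For $p<\infty$ it is therefore enough to control $\sup_{|t|\le T}\mathcal E(t)$. By \eqref{eq:stable}, it suffices to show that $\eta(t,\cdot)\to0$ in measure, uniformly in $|t|\le T$.

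In case (i), the operators $A^t$ are contractions converging strongly to $U^t$, uniformly in $|t|\le T$. The $i$-th term of $\delta(t)^2$ is at most $4\|e_i\|_H^2$, which is summable. So $\sup_{|t|\le T}\delta(t)\to0$, and Lemma~\ref{lem:hs} applies.

In case (ii), fix $\sigma$ and write $G_{\sigma-\tau/2}=G_{\sigma/2}G_{(\sigma-\tau)/2}$. The set $\{\kappa_y\}$ is compact in $H$, and $G_{\sigma/2}\colon H\to C(X)$ is bounded. Hence, as $\tau\to0^+$,
\[
v(t,x,y)\to(G_\sigma U^t\kappa_y)(x)\quad\text{uniformly in $|t|\le T$, $x$, and $y$.}
\]
The set $\mathcal C=\{U^t\kappa_y:|t|\le T,\ y\in X\}$ is compact in $C(X)$. If $u_1,\dots,u_n$ is a $\beta$-net of $\mathcal C$, then pointwise
\[
\sup_{u\in\mathcal C}|G_\sigma u-u|\le2\beta+\sum_{l\le n}|G_\sigma u_l-u_l|.
\]
The sum tends to zero in $H$ as $\sigma\to0^+$, and $\beta$ is arbitrary. This proves (ii) for $p<\infty$. If $G_\sigma\to\Id$ strongly on $C(X)$, the sum tends to zero uniformly, and the pointwise part of Lemma~\ref{lem:stable} gives the case $p=\infty$. \qed

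\subsection{Proof of Proposition~\ref{prop:fail}}

(i) Take $\Phi^tx=x+t$ on $\mathbb R/2\pi\mathbb Z$, the heat semigroup $G_\tau$, and $V_\tau=V$. Then $\Pi_{\tau,d}$ is the Fourier partial sum $S_d$. By du Bois-Reymond's example and Riemann localization \cite{Zygmund}, there is an even continuous real $g$ with $|g|\le1/4$ such that $g$ vanishes on $[-\pi/2,\pi/2]$, the sequence $S_dg(\pi)$ is unbounded, and $S_dg\to0$ uniformly on $[-1,1]$.

Put $k=3+\cos+g$. Then $\kappa(x,y)=k(x-y)$ is a kernel, and $v(0,x,y)=(G_\sigma S_dk)(x-y)$. For infinitely many $d$, and all sufficiently small $\sigma$ depending on $d$, we have $|G_\sigma S_dk|<5$ on $[-1,1]$ and $|G_\sigma S_dk(\pi)|>6$. For large $m$ it follows that $\nu_{0,x}([x-1,x+1])\le1/2$. For $f(x)=e^{ix}$ we then have $f^{(0)}=cf$ with $c$ real and $c\le(1+\cos1)/2$. So $f^{(0)}$ does not converge to $f$.

(ii) Let $u\perp1$. The spectral measures of $u$ for $V_\tau$ converge weakly to its spectral measure for $V$, which has no atoms. Their largest atom therefore tends to zero. Since $\|\Pi_{\tau,d}u\|_H^2$ is at most $2d+1$ times that atom, $\Pi_{\tau,d}$ converges strongly to the projection onto the constants. By the compactness argument above, $v(t,x,y)\to\int\kappa_y\,d\mu>0$ uniformly in $x,y$. The limit is independent of $x$, which proves the first claim. For the second, let $m,d\to\infty$ and $\sigma\to0$, and choose $\tau$ small enough at each step. \qed

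\subsection{Proof of Theorem~\ref{thm:rate}}

Balls in this subsection are $\rho$-balls. We prove
\begin{equation}
\label{eq:rate}
\iint\rho(\Phi^tx,y)^2\,d\nu_{t,x}(y)\,d\mu(x)\le330\,\frac{\log D}{m}+40\,\delta(t)^2,
\end{equation}
which implies (i). Since $\rho^2\le2$, we may assume $m\ge80\log D$. Define $r\le1/2$ by $mr^2=20\log D$, and put
\[
L(x',y)=\frac{e^{-m\rho(x',y)^2/10}}{\mu(B(x',r))}.
\]
A ball of radius $r/2$ is contained in $B(x',r)$ for each of its points $x'$. So the integral of $x'\mapsto1/\mu(B(x',r))$ over such a ball is at most $1$. Covering $B(y,2^kr)$ by $D^{k+1}$ such balls gives
\begin{equation}
\label{eq:cover}
\int L(x',y)\,d\mu(x')\le D+\sum_{k\ge1}D^{k+1}D^{-2\cdot4^{k-1}}\le D+2\le D^2.
\end{equation}

Fix $x$. Write $x'=\Phi^tx$, $u=v(t,x,\cdot)$, $\rho=\rho(x',y)$, and $b=\|g_{t,x}\|_{\mathcal H_\kappa}$. Suppose first that $b\le1/4$. Then $3/4\le u(x')\le5/4$ and $u\ge-1/4$. Since $\rho=\|\kappa_y-\kappa_{x'}\|_{\mathcal H_\kappa}$,
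\[
\bigl|u(y)-u(x')+\rho^2/2\bigr|=|g_{t,x}(y)-g_{t,x}(x')|\le b\rho\le\rho^2/4+b^2.
\]
It follows that
\[
\frac{|u(y)|}{u(x')}\le1-\frac{\rho^2}{5}+\frac43b^2\le e^{-\rho^2/5+2b^2}.
\]
(If $u(y)<0$, the left side is at most $1/3$.) For $\rho\le1/2$, using $1-s\ge e^{-3s/2}$ on $[0,1/3]$, we also get
\[
\frac{u(y)}{u(x')}\ge1-\rho^2-\frac43b^2\ge e^{-3\rho^2/2-2b^2}.
\]
We use the first bound in the numerator of \eqref{eq:pred}, and the second on $B(x',r)$ in the denominator. This gives
\begin{equation}
\label{eq:density}
\frac{d\nu_{t,x}}{d\mu}(y)\le D^{30}e^{4mb^2}e^{-m\rho^2/10}L(x',y).
\end{equation}
Put $\ell(x')=\int L(x',y)\,d\mu(y)$. Jensen's inequality yields
\[
\int\rho^2\,d\nu_{t,x}\le\frac{10}{m}\log\int e^{m\rho^2/10}\,d\nu_{t,x}\le\frac{300\log D}{m}+40b^2+\frac{10}{m}\log(1+\ell(x')).
\]
The resulting bound also holds if $b>1/4$, since then $\rho^2\le2\le32b^2$. By invariance of $\mu$, concavity, and \eqref{eq:cover}, the integral of $\log(1+\ell(\Phi^tx))$ is at most $\log(1+D^2)\le3\log D$. Integrating in $x$ and using Lemma~\ref{lem:hs} proves \eqref{eq:rate}.

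For (ii), let $Y_K=\{x:m\|g_{t,x}\|_{\mathcal H_\kappa}^2\le K\}$. Its complement has measure at most $m\delta(t)^2/K$. For large $m$, \eqref{eq:cover} and \eqref{eq:density} give
\[
\int_{Y_K}|f^{(t)}|\,d\mu\le D^{32}e^{4K}\|f\|_{L^1(\mu)}.
\]
Approximating $f$ in $L^1(\mu)$ by $\rho$-Lipschitz functions and applying (i), we find $\int_{Y_K}|f^{(t)}-U^tf|\,d\mu\to0$. As $K$ is arbitrary, convergence in measure follows. For bounded $f$, bounded convergence gives the rest. \qed

\begin{rk}
\label{rk:sharp}
On the circle, take the heat semigroup, $V_\tau=(1+s)V$ with $s$ small, and $\kappa(x,y)=(2+\cos(x-y))/3$. Then
\[
v=\tfrac13\bigl(2+e^{-\sigma}\cos(x+t+st-y)\bigr),\qquad\delta(t)=|e^{-\sigma+ist}-1|/\sqrt3.
\]
For $f=e^{ix}$ and any $m$ the error is at least $|\sin st|$, which is comparable to $\delta(t)$ when $\sigma\le|st|\le1$. Now let $s=0$, $\sigma\le1/m$, and $f=e^{ikx}/k$ with $k=\lceil\sqrt m\rceil$. Laplace's method gives $f^{(t)}=(e^{-3/2}+o(1))U^tf$. The error is then comparable to $m^{-1/2}$, while $\delta(t)=O(1/m)$.
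\end{rk}

\begin{rk}
\label{rk:smooth}
Let $X$ be a closed Riemannian manifold with normalized volume $\mu$ and heat semigroup $G_\tau$. Let the flow and the positive-definite kernel be smooth, and take $V_\tau=G_{\tau/2}VG_{\tau/2}$, $d=\infty$, and $\sigma=\tau$. In the Sobolev norm $\|\cdot\|_3$ of order three,
\[
\|(V_\tau-V)u\|_H+\|(G_{\tau/2}-\Id)u\|_H\le C\tau\|u\|_3,\qquad\|U^tu\|_3\le Ce^{C|t|}\|u\|_3,
\]
and $\sum_i\|e_i\|_3^2<\infty$. Duhamel's formula gives $\delta(t)\le C\tau e^{C|t|}$. For doubling $\kappa$, the error in Theorem~\ref{thm:rate}(i) is thus $O(m^{-1/2}+\tau e^{C|t|})$.
\end{rk}

\section{The entropy lower bound}
\label{sec:lower}

The readout has degree $m$, but we need to show that it resolves only about $\sqrt m$ values in each of its $2d$ real coordinates. Chebyshev polynomials supply the square root. The denominators in \eqref{eq:pred} introduce one extra variable for each time, and a tensor power makes the cost of those variables negligible.

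\subsection{A packing bound}

\begin{lem}
\label{lem:packing}
Let $m\ge2$ and $0<\beta\le1$. Let $\mathcal X$ be a set with $n$ elements and $z\colon\mathcal X\to\mathbb R^{2d+1}$ a map. Let $L_0,\dots,L_{N-1}\colon\mathbb R^{2d+1}\to L^m(\mu;\mathbb R)$ be linear, with $L_jz(x)\ne0$ for all $j,x$. Let $p_{j,x}$ be the probability density proportional to $|L_jz(x)|^m$. Suppose that for any distinct $x,x'$ at least $\beta N$ indices $j$ satisfy $\int|p_{j,x}-p_{j,x'}|\,d\mu\ge1$. Then, for all $q,k\in\mathbb N$ with $k\ge2\sqrt{m/\beta}\,\log(2n^q)$,
\[
n^q\le\binom{k+N}{N}\binom{k+2d}{2d}^q.
\]
\end{lem}

\begin{proof}
Put $u_{j,x}=L_jz(x)/\|L_jz(x)\|_{L^m}$ and
\[
c_j(x,x')=\int\sgn(u_{j,x})|u_{j,x}|^{m-1}u_{j,x'}\,d\mu.
\]
Then $c_j(x,x)=1$. With $p=p_{j,x}$ and $p'=p_{j,x'}$, the weighted arithmetic--geometric mean inequality gives
\[
|c_j(x,x')|\le\int p^{1-2/m}\bigl(\sqrt{pp'}\bigr)^{2/m}\,d\mu\le1-\frac2m+\frac2m\int\sqrt{pp'}\,d\mu\le1.
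\]
By Cauchy--Schwarz, $(\int|p-p'|\,d\mu)^2\le4-4(\int\sqrt{pp'}\,d\mu)^2$. So $\int|p-p'|\,d\mu\ge1$ implies $\int\sqrt{pp'}\,d\mu\le\sqrt3/2$, and hence $|c_j(x,x')|\le1-1/(4m)$.

Define a matrix indexed by $\mathcal X^q$ by
\[
Q(\mathbf x,\mathbf x')=\frac1N\sum_{j<N}\prod_{a=1}^qc_j(x_a,x_a').
\]
Its diagonal entries equal $1$. Its other entries have modulus at most $1-\theta$, where $\theta=\beta/(4m)\le1/8$. The Chebyshev polynomial $\mathsf T_k$ is bounded by $1$ on $[-1,1]$, and
\[
\mathsf T_k\Bigl(\frac1{1-\theta}\Bigr)\ge\tfrac12(1+\sqrt{2\theta})^k\ge\tfrac12e^{k\sqrt\theta}\ge n^q.
\]
The matrix with entries $\mathsf T_k(Q(\mathbf x,\mathbf x')/(1-\theta))$ is therefore strictly diagonally dominant, and has rank $n^q$.

We now bound this rank from above. Put $\lambda_j(\mathbf x')=\prod_a\|L_jz(x_a')\|_{L^m}^{-1}$. For fixed $\mathbf x$, the $j$-th product in $Q(\mathbf x,\mathbf x')$ equals $\lambda_j(\mathbf x')$ times a product of linear forms in $z(x_1'),\dots,z(x_q')$. Hence $Q(\mathbf x,\cdot)^l$ is a linear combination of the functions
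\[
\mathbf x'\mapsto P_0\bigl(\lambda_0(\mathbf x'),\dots,\lambda_{N-1}(\mathbf x')\bigr)\prod_{a=1}^qP_a(z(x_a')),
\]
where $P_0,\dots,P_q$ are monomials of degree exactly $l$. These functions do not depend on $\mathbf x$. So the rank is at most
\[
\sum_{l=0}^k\binom{l+N-1}{N-1}\binom{l+2d}{2d}^q\le\binom{k+N}{N}\binom{k+2d}{2d}^q.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entropy}(i)}

We may assume $h'>0$. Fix $h_1\in(h',h)$. By \ref{E1} there is a partition $\mathcal P=\{A_1,\dots,A_K\}$ with null boundaries and $h_\mu(\Phi^1,\mathcal P)>h_1$. With $H_2$ the binary entropy function, choose $0<\beta<1/6$ such that
\begin{equation}
\label{eq:beta}
h_\mu(\Phi^1,\mathcal P)-H_2(3\beta)-4\beta\log K\ge h_1.
\end{equation}
Choose Lipschitz functions $0\le f_a\le1_{A_a}$ with $\sum_a\int f_a\,d\mu\ge1-\beta^2/8$. Then choose $\epsilon_0$ with $\epsilon_0\sum_a\Lip(f_a)\le\beta^2/8$.

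Consider an $(\epsilon_0,T)$-accurate model, and put $N=\lfloor T\rfloor+1$. If $d>N$, the claim holds with $c=e^{-h'}$, so assume $d\le N$.

\subsubsection{Many states are distinguished}

For $0\le j<N$,
\[
\int\nu_{j,x}(\mathcal P(\Phi^jx))\,d\mu(x)\ge\sum_a\int(U^j1_{A_a})f_a^{(j)}\,d\mu\ge1-\beta^2/4.
\]
Call $j$ \emph{bad} for $x$ if $\nu_{j,x}(\mathcal P(\Phi^jx))\le3/4$. By Markov's inequality, each $j$ is bad on a set of measure at most $\beta^2$. Hence the set $Y$ of points with at most $\beta N$ bad times has measure at least $1-\beta$.

Call $(\mathcal P(\Phi^jx))_{j<N}$ the name of $x$. Let $\mathcal X\subseteq Y$ be a maximal set whose names pairwise differ in more than $3\beta N$ places, and put $n=|\mathcal X|\le K^N$. By maximality, at most $ne^{NH_2(3\beta)}K^{3\beta N}$ names occur on $Y$. The entropy of the name is at least $Nh_\mu(\Phi^1,\mathcal P)$. Conditioning on membership of $Y$ therefore gives
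\[
Nh_\mu(\Phi^1,\mathcal P)\le\log2+\log n+NH_2(3\beta)+3\beta N\log K+\beta N\log K.
\]
By \eqref{eq:beta},
\begin{equation}
\label{eq:many}
\log n\ge h_1N-\log2.
\end{equation}
For distinct $x,x'\in\mathcal X$, there are more than $\beta N$ times $j$ at which the names differ and which are bad for neither point. At such a time, the set $A=\mathcal P(\Phi^jx)$ satisfies
\begin{equation}
\label{eq:sep}
\nu_{j,x}(A)>3/4,\qquad\nu_{j,x'}(A)<1/4.
\end{equation}

\subsubsection{Applying the packing bound}

Let $b_0=1,b_1,\dots$ be a real orthonormal basis of the range of $\Pi$. Then
\[
v(j,x,y)=\sum_i(G_{\sigma-\tau/2}b_i)(x)\,\langle b_i,e^{jV'}G_{\tau/2}\kappa_y\rangle_H.
\]
Thus $v(j,x,\cdot)=L_jz(x)$ with $L_j$ linear, $z(x)\in\mathbb R^{2d+1}$, and $z_0(x)=1$. Adding a small constant to $v$ preserves this form. It also preserves the finitely many strict inequalities \eqref{eq:sep}, because $\nu_{j,x}=\mu$ when $v(j,x,\cdot)=0$. So we may assume that no $L_jz(x)$ with $x\in\mathcal X$ vanishes, and Lemma~\ref{lem:packing} applies.

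Put $R=N/d\ge1$ and $q=\lceil R^2\rceil$. Below, $C$ denotes constants depending only on $\beta$ and $K$. Since $n\le K^N$, we can take $k\le C\sqrt m\,R^2N$. From $\binom{k+a}{a}\le(e(1+k/a))^a$ we obtain
\[
\log n\le\Bigl(\frac Nq+2d\Bigr)\log\Bigl(e\Bigl(1+\frac kd\Bigr)\Bigr)\le d\Bigl(2+\frac1R\Bigr)\log\bigl(C\sqrt m\,R^3\bigr).
\]
We combine this with \eqref{eq:many} and the inequality $R/(2+1/R)\ge R/2-1/4$. The result is
\[
\log\bigl(C\sqrt m\,R^3\bigr)\ge h_1R/2-h_1/4-\log2.
\]
Hence $m\ge c_1R^{-6}e^{h_1R}\ge c\,e^{h'R}\ge c\,e^{h'T/d}$, with constants independent of $d$ and $T$. \qed

\section{Construction of efficient models}
\label{sec:upper}

\subsection{Proof of Theorem~\ref{thm:linear}}

By \eqref{eq:stable} and Lemma~\ref{lem:hs}, there are $\delta_0>0$ and $m_0$, independent of $T$, such that $\mathcal E(t)\le\epsilon$ whenever $\delta(t)\le\delta_0$ and $m\ge m_0$. It remains to make $\delta(t)$ small.

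Write $V=\int i\omega\,dE(\omega)$, and fix $0<\beta\le\epsilon$. Choose $n$ and then $\Omega$ such that
\[
\sum_{i>n}\|e_i\|_H^2\le\beta^2,\qquad\sum_{i\le n}\|E(\{|\omega|>\Omega\})e_i\|_H^2\le\beta^2.
\]
Put $s=\beta/T$, $I_0=[-s/2,s/2]$, and $I_k=-I_{-k}=(ks-s/2,ks+s/2]$ for $1\le k\le\lceil\Omega/s\rceil$. Let $\mathcal Z_k=\spn\{E(I_k)e_i:i\le n\}$, with $1$ adjoined when $k=0$. These spaces are mutually orthogonal, and $\overline{\mathcal Z_k}=\mathcal Z_{-k}$.

Let $\Pi$ project onto their sum. Let $V'$ equal $iks$ on $\mathcal Z_k$ and $0$ on the orthogonal complement of the sum. The rank of $\Pi$ is at most $1+n(2\lceil\Omega T/\beta\rceil+1)$. Every unit vector $\xi\in\mathcal Z_k$ satisfies $\|V\xi-iks\xi\|_H\le s/2$.

For $u_i=\sum_kE(I_k)e_i$ and $|t|\le T$, the spectral theorem gives $\|(e^{tV'}-U^t)u_i\|_H\le\beta\|e_i\|_H/2$. Therefore
\[
\Bigl(\sum_i\|(\Pi e^{tV'}-U^t)e_i\|_H^2\Bigr)^{1/2}\le\bigl(4+\|\kappa\|_\infty^{1/2}\bigr)\beta.
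\]
Since $\Pi$ has finite rank and $\sum_i\|e_i\|_H^2<\infty$, inserting the two smoothing operators changes the left side by at most $\beta$ when $\sigma$ is small, uniformly in $t$. It suffices to choose $\beta$ with $(5+\|\kappa\|_\infty^{1/2})\beta\le\delta_0$. \qed

\subsection{From codes to models}

For Theorem~\ref{thm:entropy}(ii), we encode orbit segments as points of a rotation system. The next lemma turns any code that can be read at resolution $r$ into a model of degree roughly $r^{-2}$.

\begin{lem}
\label{lem:realize}
Let $0<\epsilon<1$ and $0<r\le B$. Let $Z\colon X\to\mathbb C^d$ be a simple Borel function such that $1,Z_1,\bar Z_1,\dots,Z_d,\bar Z_d$ are mutually orthogonal. Let $\omega\in\mathbb R^d$, let $\Lambda\colon\mathbb C^d\to\mathbb C^w$ be linear, and put
\[
u(t,x)=\Lambda\bigl(e^{i\omega_1t}Z_1(x),\dots,e^{i\omega_dt}Z_d(x)\bigr).
\]
Suppose that $|u|\le B$. Suppose also that for each $t\in[0,T]$ there is a set $X_t$ with $\mu(X_t)\ge1-\epsilon^2$ such that, for all $x\in X_t$, $x'\in X$, and $t'\in[0,T]$,
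\begin{equation}
\label{eq:robust}
|u(t,x)-u(t',x')|<r\quad\Longrightarrow\quad\dist(\Phi^tx,\Phi^{t'}x')\le\epsilon.
\end{equation}
Then there is a $(3\epsilon,T)$-accurate model of dimension $d$ and even degree
\[
m\le C_\epsilon\,w\,(B/r)^2\log(5B/r),
\]
where $C_\epsilon$ depends only on $\epsilon$ and $\mu$.
\end{lem}

\begin{proof}
Let $\Pi$ project onto the span of $1$ and the $Z_j,\bar Z_j$. Define $V'Z_j=i\omega_jZ_j$ and $V'\bar Z_j=-i\omega_j\bar Z_j$, and let $V'$ vanish on the orthogonal complement of these functions.

Let $\mathcal N$ be a maximal $r/2$-separated subset of $u([0,T]\times X)$. A volume comparison gives $|\mathcal N|\le(5B/r)^{2w}$. Write each $p\in\mathcal N$ as $u(t_p,x_p)$, and put $c_\epsilon=\inf_y\mu(B(y,\epsilon))$. Since $\mu$ has no atoms, we can successively choose disjoint sets
\[
E_p\subseteq B(\Phi^{t_p}x_p,\epsilon),\qquad\mu(E_p)=c_\epsilon/|\mathcal N|.
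\]
Let $\varrho\colon X\to\mathbb C^w$ equal $p$ on $E_p$, and equal a fixed vector of norm $2B$ elsewhere. Define
\begin{align*}
v_0(t,x,y)&=10B^2+2\Real\langle\varrho(y),u(t,x)\rangle-|\varrho(y)|^2\\
&=10B^2+|u(t,x)|^2-|u(t,x)-\varrho(y)|^2.
\end{align*}
Then $B^2\le v_0\le11B^2$. With $\kappa^0=v_0(0,\cdot,\cdot)$, the first expression shows that $v_0(t,\cdot,y)=\Pi e^{tV'}\kappa^0_y$.

Form the measures \eqref{eq:pred} from $v_0$. Given $t\in[0,T]$ and $x$, there is $p\in\mathcal N$ within distance $r/2$ of $u(t,x)$. On the set $F=\{y:|u(t,x)-\varrho(y)|\ge r\}$, the function $v_0(t,x,\cdot)$ is smaller than on $E_p$ by at least $3r^2/4$. Hence
\[
\nu_{t,x}(F)\le\frac{|\mathcal N|}{c_\epsilon}\exp\Bigl(-\frac{mr^2}{15B^2}\Bigr)\le\epsilon^2
\]
for an even $m$ of the stated size. Every $y\notin F$ lies in some $E_{p'}$ with $|u(t,x)-p'|<r$. If $x\in X_t$, then \eqref{eq:robust} gives $\dist(y,\Phi^tx)\le2\epsilon$. Thus $\mathcal E(t)^2\le6\epsilon^2$ on $[0,T]$.

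It remains to replace $\kappa^0$ by a kernel and to insert the smoothing operators, keeping $m$ fixed. Approximate $\kappa^0$ in $L^2(\mu\times\mu)$ by a Lipschitz function with values in $[B^2,11B^2]$. Then add $12B^2(1-\dist(x,y)/s)_+$. For small $s$ the sum $\kappa$ satisfies $\kappa(x,y)<\kappa(x,x)$ for $y\ne x$, so it is a kernel. It is bounded by $23B^2$, and it can be made arbitrarily close to $\kappa^0$ in $L^2(\mu\times\mu)$ because $\mu$ has no atoms.

Take $\sigma=\tau$. In an orthonormal eigenbasis $\xi_j$ of the range of $\Pi$, with frequencies $\alpha_j$,
\[
v(t,x,y)=\sum_je^{i\alpha_jt}(G_{\tau/2}\xi_j)(x)\,\langle G_{\tau/2}\xi_j,\kappa_y\rangle_H.
\]
The sum is finite and the $\xi_j$ are bounded. So, as $\kappa\to\kappa^0$ and $\tau\to0^+$, the function $\sup_t|v-v_0|$ tends to zero boundedly and in $(\mu\times\mu)$-measure. Since $v_0\ge B^2$, the errors $\mathcal E(t)$ converge uniformly in $t$. Eventually they are at most $3\epsilon$.
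\end{proof}

\subsection{Names and codewords}

Fix $0<\epsilon<1$ and $0<\gamma\le1/4$. From now on, constants $C$ may depend on $\epsilon,\gamma$, and the system, but not on $d$ or $T$. By \ref{E2}, choose $\Delta\in(0,1]$ such that $\Phi^\Delta$ is ergodic and $\dist(\Phi^sx,x)\le\epsilon/3$ for all $x$ and $|s|\le2\Delta$. Let $\mathcal P$ be a finite Borel partition into sets of diameter at most $\epsilon/3$. Put $h_0=h_\mu(\Phi^\Delta,\mathcal P)/\Delta$, which is finite and at most $h$.

The \emph{$\lambda$-name} of $x$ is the sequence $\mathcal P(\Phi^{l\Delta}x)$, $0\le l\le\lambda/\Delta$. If $x$ and $x'$ have the same $\lambda$-name, then
\begin{equation}
\label{eq:names}
\dist(\Phi^ax,\Phi^{a'}x')\le\epsilon\qquad\text{for }0\le a\le\lambda,\ |a-a'|\le\Delta.
\end{equation}
By \ref{E3} there is $\lambda_0\ge1$ such that, for each $\lambda\ge\lambda_0$, some set $\mathcal W_\lambda$ of at most $e^{(h_0+\gamma)\lambda}$ names carries measure at least $1-\epsilon^2$. We call these names \emph{typical}.

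For $M\in\mathbb N$, let $\Gamma$ be the group of cube roots of unity and put
\[
\mathcal C_M=\{(1+l/M)e^{2\pi il'/(3M)}:0\le l,l'<M\}.
\]
This set has $M^2$ elements, and the $3M^2$ products $gc$ with $g\in\Gamma$, $c\in\mathcal C_M$ are distinct. For distinct $z,z'\in\Gamma\mathcal C_M$ and $|\alpha|\le\pi/(3M)$, the bound $2\sin(a/2)\ge3a/\pi$ on $[0,\pi/3]$ gives
\begin{equation}
\label{eq:grid}
|e^{i\alpha}z-z'|\ge1/M,\qquad|e^{i\alpha}z-z|\ge3|\alpha|/\pi.
\end{equation}
A \emph{code} assigns distinct codewords to the typical names, and one further codeword to all other names. We write $\code(x)$ for the codeword of the name of $x$.

Since $\mu$ has no atoms, $X$ carries uniformly distributed finite-valued random variables independent of any given finite partition. We use such variables to obtain the orthogonality required by Lemma~\ref{lem:realize}.

Let $d_0=d_0(\gamma)$ be a large constant, specified below. We will construct $(3\epsilon,T)$-accurate models with
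\begin{equation}
\label{eq:goal}
m\le C\exp\bigl((h_0+2\gamma)(1+3\gamma)T/d\bigr)
\end{equation}
whenever $T\ge\lambda_0d$. For smaller $T$, the model for the horizon $\lambda_0d$ has bounded degree. Since $\epsilon$ and $\gamma$ are arbitrary, this will prove Theorem~\ref{thm:entropy}(ii).

\subsection{Bounded dimension}
\label{sec:small}

Let $d\le d_0$. Take $M=\lceil(|\mathcal W_T|+1)^{1/(2d)}\rceil$ and a code for $T$-names with values in $\mathcal C_M^d$. Let $g$ be uniformly distributed on $\Gamma^d$ and independent of the $T$-name. Put
\[
Z_j=g_j\code_j,\qquad\omega_j=\frac{\pi}{3MT},\qquad\Lambda=\Id,\qquad B=2\sqrt d,\qquad r=\frac{\Delta}{MT}.
\]
Averaging over $g$ shows that $1$ and the $Z_j,\bar Z_j$ are mutually orthogonal.

Let $X_t$ be the set of points with typical $T$-name. If $|u(t,x)-u(t',x')|<r$, then \eqref{eq:grid} gives $Z(x)=Z(x')$ and $|t-t'|\le\Delta$. For $x\in X_t$ the names therefore agree, and \eqref{eq:names} yields \eqref{eq:robust}. Since $M^2\le8e^{(h_0+\gamma)T/d}$, Lemma~\ref{lem:realize} gives a model with
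\[
m\le CM^2T^3\le Ce^{(h_0+2\gamma)T/d}.
\]

\subsection{Large dimension}
\label{sec:large}

For large $d$ we cannot afford the factor $T^3$. Instead, we cut the orbit into blocks and store their codewords as samples of a band-limited signal. The rotation translates the signal, so the readout only has to examine it near one point.

Let $d>d_0$, and put
\[
\lambda=(1+3\gamma)T/d,\qquad n=\lceil T/\lambda\rceil+3,\qquad M=\bigl\lceil(|\mathcal W_\lambda|+1)^{1/2}\bigr\rceil.
\]
Take a code for $\lambda$-names with values in $\mathcal C_M$. Let $\theta\in\{0,\lambda/3,2\lambda/3\}$ and $g_{-1},\dots,g_{n-2}\in\Gamma$ be independent uniform random variables on $X$. Choose them jointly independent of the $\lambda$-names of all the points $\Phi^{l\lambda/3}x$ with $|l|\le3n$. Put
\[
c_k(x)=g_k\code(\Phi^{k\lambda-\theta}x),\qquad-1\le k\le n-2,
\]
and extend this sequence with period $n$.

\subsubsection{The signal}

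Let $\psi(a)=\sinc(a)\sinc(\gamma a)^2$, where $\sinc a=\sin(\pi a)/(\pi a)$. Then $\psi(0)=1$, and $\psi$ vanishes at the other integers. Its Fourier transform $\hat\psi(\xi)=\int\psi(a)e^{-2\pi i\xi a}\,da$ is supported in $|\xi|\le1/2+\gamma$. Also $S:=2\sup_a\sum_k|\psi(a-k)|$ is finite. Define
\[
s_x(t)=\sum_{k\in\mathbb Z}c_k(x)\,\psi\Bigl(\frac{t+\theta}{\lambda}-k\Bigr)=\sum_{|j|\le(1/2+\gamma)n}Z_j(x)e^{i\omega_jt},
\]
where
\[
\omega_j=\frac{2\pi j}{n\lambda},\qquad Z_j=\frac{\hat\psi(j/n)}{n}\,e^{i\omega_j\theta}\sum_{k=0}^{n-1}c_ke^{-2\pi ijk/n}.
\]
Thus $s_x(k\lambda-\theta)=c_k(x)$ and $|s_x|\le S$. Bernstein's inequality gives $|s_x^{(l)}|\le S(2\pi/\lambda)^l$.

We add one more coordinate $Z_*=e^{2\pi i\theta/\lambda}$, with frequency $2\pi/\lambda$, to serve as a clock. There are at most $(1+2\gamma)n+2$ coordinates in all. Since $n\le d/(1+3\gamma)+4$, this is at most $d$ if $d_0$ is large enough.

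Conditionally on $\theta$, the $c_k$ in one period have mean zero and satisfy $\mathbb E\,c_kc_l=0$ and $\mathbb E\,c_k\bar c_l=C'\delta_{kl}$. By invariance of $\mu$, the number $C'$ does not depend on $k$ or $\theta$. It follows that $\mathbb EZ_j=\mathbb EZ_jZ_{j'}=0$, and that $\mathbb EZ_j\bar Z_{j'}=0$ unless $j\equiv j'\pmod n$. If $j-j'=\pm n$, that expectation is a multiple of $\mathbb Ee^{\pm2\pi i\theta/\lambda}=0$. Finally, $\mathbb EZ_*=\mathbb EZ_*^2=0$, and averaging over the $g_k$ shows that $Z_*$ and $\bar Z_*$ are orthogonal to each $Z_j$. The orthogonality hypothesis of Lemma~\ref{lem:realize} therefore holds.

\subsubsection{The readout}

Choose $J\le C\log(2M)$ with $S(2\pi)^{J+1}/(J+1)!\le1/(10M)$. Let $\Lambda$ be the linear map for which
\[
u(t,x)=\Bigl(e^{2\pi i(t+\theta)/\lambda},\ \bigl(\lambda^ls_x^{(l)}(t)/l!\bigr)_{0\le l\le J}\Bigr).
\]
Then $w=J+2$ and $|u|\le B:=1+Se^{2\pi}$. Put
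\[
r=\frac{\Delta}{2M\lambda(\sqrt{J+1}+2S)}.
\]
For $t\in[0,T]$, write $t+\theta=k\lambda+a$ with $k\in\mathbb Z$ and $0\le a<\lambda$. Let $X_t$ be the set of $x$ for which $\Phi^{k\lambda-\theta}x$ has a typical name. By independence of $\theta$ and invariance of $\mu$, we have $\mu(X_t)\ge1-\epsilon^2$.

Suppose that $x\in X_t$ and $|u(t,x)-u(t',x')|<r$, and put $\theta'=\theta(x')$. Comparing the clocks gives
\[
t'+\theta'=k'\lambda+a',\qquad|a-a'|\le r\lambda/4\le\Delta,
\]
for an integer $k'$. Both $k$ and $k'$ lie in $\{-1,\dots,n-2\}$. Comparing the Taylor polynomials at $t$ and $t'$, and then using the bound on the first derivative, we get
\begin{align*}
|c_k(x)-c_{k'}(x')|&\le|s_x(t-a)-s_{x'}(t'-a)|+|s_{x'}(t'-a)-s_{x'}(t'-a')|\\
&\le\sqrt{J+1}\,r+\frac{2}{10M}+\frac\pi2Sr<\frac1M.
\end{align*}
By \eqref{eq:grid}, $c_k(x)=c_{k'}(x')$. So $\Phi^{k\lambda-\theta}x$ and $\Phi^{k'\lambda-\theta'}x'$ have the same $\lambda$-name. Applying \eqref{eq:names} to these two points gives \eqref{eq:robust}.

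We have $J\le C\lambda$ and $M^2\le8e^{(h_0+\gamma)\lambda}$. Lemma~\ref{lem:realize} therefore gives a model with
\[
m\le CM^2\lambda^5\le Ce^{(h_0+2\gamma)\lambda}.
\]
This is \eqref{eq:goal}, and it completes the proof of Theorem~\ref{thm:entropy}. \qed

\subsection{Proof of Corollary~\ref{cor:fixed}}

Choose $\tau_n\to0$ and $d_n<\infty$ with $\Pi_{\tau_n,d_n}\to\Id$ strongly. The finite-rank operators $B_n=V_{\tau_n}\Pi_{\tau_n,d_n}$ then converge to $V$ in strong resolvent sense. Choose a finite partition $\mathcal Q_n$ whose conditional expectation $\mathbb E_n$ satisfies $\|B_n(\Id-\mathbb E_n)\|\le1/n$.

The construction of Section~\ref{sec:small} works for any fixed $d$, even if $h=\infty$. Apply it with $\epsilon=1/n$ and $T\ge\max\{n,\lambda_0d\}$, choosing $g$ independent of the names and $\mathcal Q_n$ jointly. Let $P_n$ project onto the span of the $Z_j,\bar Z_j$. Then $\mathbb E_nP_n=0$, so $\|B_nP_n\|=\|P_nB_n\|\le1/n$.

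Replace the generator $V'$ of this model by
\[
V_n'=V'P_n+(\Id-P_n)B_n(\Id-P_n).
\]
This operator is real and skew-adjoint, and it agrees with $V'$ on the range of $\Pi$. So the predictions are unchanged. Moreover, $\|V_n'-B_n\|\le2/n+\pi/(3n)$, so $V_n'\to V$ in strong resolvent sense. The predictions converge for Lipschitz $f$, and hence for all $f\in C(X)$. \qed

\section{Discussion}
\label{sec:discussion}

Theorems~\ref{thm:joint} and~\ref{thm:rate} apply to the scheme of \cite{SQ} with its original generators and Gaussian kernel. They show that the degree and the one-particle approximation can be refined independently. Theorem~\ref{thm:entropy} describes the limits of algebraic amplification. A large degree can replace a large number of eigenfunctions, but the product $d\log m$ must keep pace with the information $hT$ produced by the flow. At fixed dimension, doubling the degree adds about $d\log2/h$ to the optimal horizon.

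The models that attain this bound are existence results. Their eigenfunctions encode orbit segments and their kernels are built for the chosen horizon, so they do not provide a practical algorithm. We do not claim that the generators of \cite{DGS,VG1,VG2} attain the bound, or that they achieve the dimension $O(T)$ of Theorem~\ref{thm:linear}. The lower bound concerns the positivity-preserving readout \eqref{eq:pred}. It does not cover odd degrees with a sign-changing $v$, or other liftings of observables to the Fock space. We have also not treated the sampling error of the data-driven scheme.

\end{document}
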